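# Exotic universal circles for Anosov foliations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct new minimal universal circles for the unstable foliation of every non-ℝ-covered Anosov flow with orientable foliations on a closed oriented atoroidal 3-manifold. Their number, up to conjugacy, grows exponentially in a family of finite covers. At least half of them are not conjugate to the ideal boundary of any pseudo-Anosov flow, which disproves a conjecture of Landry, Minsky and Taylor. We also show that every minimal universal circle of such a foliation is determined by its oriented action. In the ℝ-covered case we classify all minimal universal circles; there are infinitely many.

## 1. Introduction

Throughout, $M$ is a closed oriented atoroidal 3-manifold, $G=\pi_1(M)$, and $\varphi$ is an Anosov flow on $M$ with orientable weak foliations $W^s,W^u$ and orbit space $\mathcal O$. Our universal circles are those of $W^u$. A *conjugacy* is an equivariant homeomorphism, possibly reversing orientation. An *isomorphism* is a conjugacy that also intertwines the monotone maps.

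### Previous results

The Thurston–Calegari–Dunfield construction [CD] gives the leftmost and rightmost universal circles $C^\ell,C^r$. Landry, Minsky and Taylor [LMT] showed that the ideal boundary of the orbit space of a pseudo-Anosov flow is a universal circle for any almost transverse foliation. By tilting $W^u$, Buckminster and Taylor [BT] obtained two universal circles $\partial\mathcal O^\pm$ with the same underlying action.

For non-ℝ-covered $\varphi$, the main theorems of [BT] say that these four circles are pairwise non-isomorphic, and that neither $C^\ell$ nor $C^r$ is conjugate to $\partial\mathcal O$. This gives four isomorphism classes and at least two conjugacy classes.

Buckminster [B] later constructed a Cannon–Thurston map for $C^\ell$. Landry and Taylor [LT] proved that a finite depth foliation almost transverse to a pseudo-Anosov flow without perfect fits has a unique minimal universal circle. Both results were offered as evidence for the following conjecture, which we state as in [B, §1].

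**Conjecture** [LMT, Conjecture 1.5]. *As circle actions, all universal circles of non-ℝ-covered foliations arise as orbit space boundaries of transverse almost pseudo-Anosov flows.*

### New results

In Theorems A–C and Corollary D, $\varphi$ is not ℝ-covered.

**Theorem A.** *The group $G$ acts minimally on every minimal universal circle. Every orientation-preserving conjugacy between minimal universal circles is an isomorphism. Hence each conjugacy class contains at most two isomorphism classes of minimal universal circles.*

Since the actions are minimal, the non-conjugacy statements between these circles also exclude semiconjugacy.

Let $r_1,\dots,r_c$ be the sizes of the cataclysms (maximal sets of mutually nonseparated leaves) of the *stable* leaf space, one from each $G$-orbit. Put
$$N=r_1!\cdots r_c!.$$
We always have $c\ge2$, so $N\ge4$. In §4 we define $N$ *orderings* $\sigma$ of the stable cataclysms. Each has a reverse $-\sigma\neq\sigma$.

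**Theorem B.** *Each ordering $\sigma$ determines a minimal universal circle $C_\sigma$. Two of these are $\partial\mathcal O^\pm$. The $N+2$ circles $C_\sigma,C^\ell,C^r$ are pairwise non-isomorphic, and the only conjugate pairs among them are the pairs $\{C_\sigma,C_{-\sigma}\}$. Thus they represent exactly $N/2+2\geq 4$ conjugacy classes.*

**Theorem C.** *For at least half of the orderings $\sigma$, the action on $C_\sigma$ is not conjugate to the orbit space boundary action of any pseudo-Anosov or almost pseudo-Anosov flow on $M$, transverse to $W^u$ or not. So the conjecture fails for every such foliation $W^u$.*

**Corollary D.** *There is a finite cover $M_1\to M$ with $d$-fold cyclic covers $M_d\to M_1$, $d\geq1$, such that the lifted foliation on $M_d$ has at least $2^d+2$ pairwise non-conjugate minimal universal circles. At least $2^{d-1}$ of these come from no pseudo-Anosov flow.*

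**Theorem E.** *If $\varphi$ is ℝ-covered, its minimal universal circles are, up to isomorphism, exactly the circles $C_k=\mathbb R/k\mathbb Z$ for $k\geq1$ and $C_\infty=\mathbb R\cup\{\infty\}$ defined in §7. They are pairwise non-conjugate.*

The circles $C_1$ and $C_\infty$ appear in [BT, §6]. We do not claim a classification in the non-ℝ-covered case.

Building a circle action from a cyclically ordered tree is an idea of [CD, §3]. Changing the local cyclic orders is used by Boyer, Gordon and Hu [BGH]. Our observation is that every invariant reordering of the stable leaf space gives a universal circle for the unstable foliation.

## 2. Preliminaries

Let $S$ and $L$ be the stable and unstable leaf spaces of the plane $\mathcal O$. They are oriented, simply connected, possibly non-Hausdorff 1-manifolds. Removing a point leaves two components. We call these *left* and *right* in $S$. In $L$ we call them *below* and *above*, and write $L^-(\lambda)$ and $L^+(\lambda)$. Two leaves are *comparable* if they lie in an embedded interval of the leaf space.

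We identify an unstable leaf $\lambda$ with the open interval of $S$ formed by the stable leaves crossing it. Points of $\mathcal O$ are then pairs $(m,\lambda)$ with $m\in\lambda$. Incomparable unstable leaves are disjoint intervals of $S$.

A *cataclysm* is a maximal set $K$ of at least two leaves sharing a punctured half-neighbourhood on a given side. This common germ is the *trunk*. The *branch* of $m\in K$ consists of $m$ and the side of $m$ away from the trunk. Different branches of $K$ are disjoint.

We use the following known facts.

**(F1)** The flow is transitive. Every $G$-orbit in $S$ or $L$ is dense. In $\mathcal O$, points with dense orbit are residual and periodic points are dense. Leaf stabilizers are cyclic. If $g\ne1$ fixes a leaf, it fixes exactly one point $p$ on it. One of $g^{\pm1}$ then contracts the unstable leaf of $p$ towards $p$ and expands the stable leaf; we call it *contracting at $p$*. See [BM].

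**(F2)** If $\varphi$ is not ℝ-covered, then $S$ and $L$ both have cataclysms with trunks on each of the two sides [F95]. Cataclysms are finite and fall into finitely many $G$-orbits [F98].

**(F3)** Let $E\to L$ be the bundle of ideal circles $\partial\lambda$ of the lifted unstable leaves. The common backward endpoint $\theta_\lambda$ of the flow lines in $\lambda$ defines a continuous section. Taking forward endpoints is an equivariant homeomorphism from $\mathcal O$ onto the complement of this section [BT, Lemma 5.2 and Theorem 5.3].

We therefore write $\partial\lambda=\lambda\cup\{\theta_\lambda\}$, and orient this circle by the orientation of $\lambda$.

A map of oriented circles is *monotone* if it is continuous, has degree one, and has connected point preimages. Its *core* is the set of points at which it is not locally constant. We use two elementary facts freely.

- A monotone map from a subset of a circle onto a dense subset of a circle extends to a monotone map of circles.
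- If two maps, each monotone for some orientation of the domain, agree on a set with dense image, then they are equal.

**Definition.** A *universal circle* is an oriented circle $C$ with an orientation-preserving $G$-action and monotone maps $\pi_\lambda:C\to\partial\lambda$, $\lambda\in L$, such that:

- **(U1)** $\pi_{g\lambda}(gz)=g\pi_\lambda(z)$;
- **(U2)** $(z,\lambda)\mapsto\pi_\lambda(z)$ is continuous;
- **(U3)** if $\alpha,\beta$ are incomparable, then $\pi_\alpha$ is constant on the core of $\pi_\beta$.

It is *minimal* if the union of the cores is dense.

Condition (U3) says that the core lies in a single closed gap, as in [CD] and [B]. A *chord* is a pair of distinct points of a circle. Two chords *link* if their four points are distinct and alternate.

The next two lemmas translate between universal circles and maps from $S$ to a circle.

**Lemma 1.** *For any universal circle and any $m\in S$, the closed arc $I(m)=\pi_\lambda^{-1}(m)$ is independent of the choice of $\lambda\ni m$.*

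*Proof.* We first find a point $w_m$ such that $\pi_\nu(w_m)=m$ for all $\nu\ni m$.

Suppose that $g$ is contracting at $(m,\lambda)$. Choose $z$ with $\pi_\lambda(z)=m$ and a compact interval $Q\subset\lambda$ with $m$ in its interior. If $\nu\ni m$, then $g^{-n}\nu\to\lambda$. By (U2) and (F3), $\pi_{g^{-n}\nu}(z)\in Q$ for large $n$. Hence $\pi_\nu(g^nz)\in g^nQ$, and these intervals shrink to $m$. Any accumulation point of $g^nz$ serves as $w_m$. For general $m$, take periodic leaves $m_n\to m$ and an accumulation point of the $w_{m_n}$.

Now let $m\in\lambda\cap\nu$ and $\pi_\lambda(x)=m$. For $a<m<b$ close to $m$, the point $x$ lies in the positive arc from $w_a$ to $w_b$. Thus $\pi_\nu(x)\in[a,b]$. Letting $a,b\to m$ gives $\pi_\nu(x)=m$. ∎

Call $m$ *thin* if $I(m)$ is a single point, and denote that point by $f(m)$. We have:

- **(T1)** $I(gm)=gI(m)$, and all but countably many leaves are thin.
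- **(T2)** If $m_n\to m$, $m$ is thin and $z_n\in I(m_n)$, then $z_n\to f(m)$.
- **(T3)** The core of $\pi_\lambda$ is the closure of $\{f(m):m\in\lambda\text{ thin}\}$.

These follow from continuity and monotonicity of $\pi_\lambda$, and from the fact that countably many unstable leaves cover $S$.

**Lemma 2.** *Let $G$ act on an oriented circle $C$, preserving orientation. Let $D\subset S$ be dense and invariant, and let $f:D\to C$ be equivariant. Suppose that $f$ is injective and preserves cyclic order on each $D\cap\lambda$. Then there are unique monotone maps with $\pi_\lambda(f(m))=m$ for $m\in D\cap\lambda$. They satisfy (U1) and (U2), and the core of $\pi_\lambda$ lies in the closure of $f(D\cap\lambda)$.*

*Proof.* Existence and uniqueness follow from the density of $D\cap\lambda$ in $\partial\lambda$. Uniqueness gives (U1). An open arc on which $\pi_\lambda$ is nonconstant contains the full preimage of some point of $D\cap\lambda$. This proves the assertion about the core.

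Let $V$ be a neighbourhood of $\pi_\lambda(z)$ in $E$. Choose $a,b\in D\cap\lambda$ so that the closed positive arc of $\partial\lambda$ from $a$ to $b$ lies in the interior of $V$ and has $\pi_\lambda(z)$ in its interior. The leaves $a,b$ define continuous local sections of $E$. So for $\nu$ near $\lambda$, the corresponding arc of $\partial\nu$ also lies in $V$. The positive arc from $f(a)$ to $f(b)$ is a neighbourhood of $z$, and each such $\pi_\nu$ maps it into $V$. This proves (U2). ∎

## 3. Rigidity

In §§3–6 the flow is not ℝ-covered. Let $(C,\pi)$ be a minimal universal circle. We use the following observation twice.

**(∗)** *If $x\ne x'$ have the same image under $\pi_\beta$ for all $\beta$ in a connected subset of $L$, then one of the two arcs between them is collapsed by all these maps.*

Indeed, each map collapses exactly one of the arcs, and each alternative is a closed condition on $\beta$.

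Let $X^\pm(\lambda)$ be the closure of the union of the cores of $\pi_\alpha$ over $\alpha\in L^\pm(\lambda)$. A stable leaf crossing $\lambda$ also crosses leaves on both sides of $\lambda$. By (T3), both sets therefore contain the core of $\pi_\lambda$. By minimality, $X^+(\lambda)\cup X^-(\lambda)=C$.

The next lemma is essentially due to Calegari [C].

**Lemma 3.** *Let $\lambda_1\neq\lambda_2$ belong to a cataclysm of $L$ with trunk below. No chord in $X^+(\lambda_1)$ links a chord in $X^+(\lambda_2)$. The same holds for $X^-$ if the trunk is above.*

*Proof.* Fix $\beta\in L^+(\lambda_2)$. Every $\alpha\in L^+(\lambda_1)$ is incomparable with $\beta$, so $\pi_\beta$ is constant on the core of $\pi_\alpha$. By (T3), the cores of nearby leaves $\alpha$ intersect. The constant is thus independent of $\alpha$, and $\pi_\beta$ is constant on $X^+(\lambda_1)$.

Given a chord in $X^+(\lambda_1)$, apply (∗) to $L^+(\lambda_2)$. One of the open arcs bounded by the chord misses $X^+(\lambda_2)$. The other case is symmetric. ∎

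**Lemma 4.** *The action of $G$ on $C$ is minimal.*

*Proof.* Let $Z\subset C$ be nonempty, closed and invariant. If $Z$ meets some $I(m)$, then it contains $f(a)$ for every thin $a$, by (F1) and (T2). Hence $Z=C$ by (T3).

Otherwise $\pi_\lambda(Z)=\{\theta_\lambda\}$ for all $\lambda$. By (∗) and the density of the cores, $Z$ is a single point $z$, fixed by $G$. We rule this out.

Take $\lambda_1\neq\lambda_2$ in a cataclysm with trunk below, and $\mu_1\neq\mu_2$ in one with trunk above. Then $L^+(\mu_1)\cup L^+(\mu_2)=L$. Fix $i\in\{1,2\}$, and choose $g_1,g_2$ with $g_j\lambda_i$ slightly below $\mu_j$. It follows that
$$g_1X^+(\lambda_i)\cup g_2X^+(\lambda_i)=C.$$
One of these two sets accumulates at $z$ from the positive side. Since $z$ is fixed, so does $X^+(\lambda_i)$. This holds for both values of $i$, which produces linked chords and contradicts Lemma 3. ∎

**Proposition 5.** *Suppose that a conjugacy between two minimal universal circles is not an isomorphism. Then it reverses orientation, and every element contracting at a point of $\mathcal O$ has at least four fixed points on these circles.*

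*Proof.* Identify the circles by the conjugacy. We obtain distinct families $\pi,\pi'$ on $C$, with associated arcs $I,I'$ and points $f,f'$. In this proof, "thin" means thin for both families, and $X^\pm$ is defined using $\pi$.

*Step 1: $I(m)\cap I'(m)=\varnothing$ for every $m$.* If $z$ belonged to both, then $\pi_\lambda$ and $\pi'_\lambda$ would agree on $\{gz:gm\in\lambda\}$. This set has dense image by (F1), so we would have $\pi=\pi'$.

If $g$ is contracting at $(m,\lambda)$, then $I(m)$ and $I'(m)$ are therefore disjoint $g$-invariant arcs, each attracting a neighbourhood of itself. Each contains a fixed point, and so does each of the two complementary open arcs. This gives four fixed points.

*Step 2: if $m\in\lambda$ is thin, then $\pi_\lambda(f'(m))=\theta_\lambda=\pi'_\lambda(f(m))$.* Take periodic points $(m_n,\lambda_n)\to(m,\lambda)$ with contracting elements $g_n$. An endpoint $z_n$ of $I'(m_n)$ is fixed by $g_n$. The only fixed points of $g_n$ in $\partial\lambda_n$ are $m_n$ and $\theta_{\lambda_n}$. Step 1 therefore gives $\pi_{\lambda_n}(z_n)=\theta_{\lambda_n}$. Pass to the limit using (T2), (U2) and (F3). The other equality is symmetric.

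*Step 3: there is a sign $\epsilon$ such that $f'(m)\in X^\epsilon(\lambda)$ for every $\lambda$ and every thin $m\in\lambda$.* By (F1) and (T1), there is a point $(m_0,\lambda_0)$ with dense orbit and $m_0$ thin. Choose $\epsilon$ with $f'(m_0)\in X^\epsilon(\lambda_0)$. Given a thin $m\in\lambda$, let $g_n(m_0,\lambda_0)$ converge to a point of $m$ on the $\epsilon$-side of $\lambda$. For large $n$,
$$f'(g_nm_0)\in X^\epsilon(g_n\lambda_0)\subset X^\epsilon(\lambda).$$
Now apply (T2).

*Step 4.* Choose $\lambda_1\neq\lambda_2$ in a cataclysm whose trunk is on the $-\epsilon$ side. Choose thin leaves $a_i\in\lambda_i$. They are distinct, and some leaf $\nu$ of the trunk crosses both. We may assume that $a_1<a_2$ in $\nu$.

Suppose that the conjugacy preserves orientation. By Step 2, $\pi_\nu$ sends $(f(a_1),f(a_2),f'(a_1))$ to the positive triple $(a_1,a_2,\theta_\nu)$. Also $\pi'_\nu$ sends $(f'(a_1),f'(a_2),f(a_1))$ to that triple. The four points thus occur in the cyclic order
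$$f(a_1),\quad f(a_2),\quad f'(a_1),\quad f'(a_2).$$
But $\{f(a_i),f'(a_i)\}\subset X^\epsilon(\lambda_i)$ by Step 3. This contradicts Lemma 3. ∎

Lemma 4 and Proposition 5 prove Theorem A. For its last assertion, note that among three conjugate oriented circles, two are conjugate by an orientation-preserving map.

## 4. The construction

### A cyclic order on ends

An *end* is a symbol $m^+$ or $m^-$, where $m\in S$. A *vertex* is a stable leaf or a stable cataclysm. We define the *directions* at a vertex as follows.

- At a leaf $m$ there are four directions, with the fixed cyclic order
$$(\text{left side of }m,\quad m^+,\quad\text{right side of }m,\quad m^-).$$
- At a cataclysm $K$ there are $|K|+1$ directions: its branches, and the rest of $S$, called the trunk direction.

At each vertex, each end lies in exactly one direction. A connected subset of $S$ that is disjoint from the vertex lies in a single direction.

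An **ordering** $\sigma$ is a $G$-invariant choice of cyclic order on the directions at each stable cataclysm. Reversing all these cyclic orders gives $-\sigma$.

The plane $\mathcal O$ induces an ordering $\sigma_0$, by reading the directions in the order in which their ends appear at infinity. The stabilizer of a cataclysm preserves $\sigma_0$ and the trunk, so it fixes every direction. We may therefore choose the cyclic order freely at one cataclysm in each orbit. Hence there are exactly $N$ orderings.

Fix $\sigma$. Any two leaves of $S$ are joined by a unique *zigzag*, consisting of them and the leaves that separate them. A zigzag is a finite sequence of compact, possibly degenerate, intervals. The last leaf of one interval and the first leaf of the next are distinct members of a cataclysm (see [B, §2.2]).

Given a finite set $F\subset S$, form a finite tree as follows. Take the union of the zigzags between points of $F$. For each cataclysm meeting this union in at least two points, insert a new vertex joined to each of those points, and let the trunk, if present, end at the new vertex. Finally, at each $m\in F$ attach two edges with tips $m^\pm$.

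The edges at a vertex of this tree point in distinct directions, so they are cyclically ordered. Walking around the tree gives a cyclic order on its tips, characterized by this rule:

**(R)** *Three distinct ends lie in three different directions at a unique vertex, their centre. Their cyclic order is the cyclic order of those directions.*

The rule does not depend on $F$. It therefore defines a $G$-invariant cyclic order on all ends.

Let $D\subset S$ be the set of leaves belonging to no cataclysm. It is invariant and has countable complement.

**Lemma 6.** *The completion of the cyclically ordered set $\{m^\pm:m\in D\}$ is a circle $C_\sigma$, in which this set embeds densely. The maps $m\mapsto m^\pm$ from $D$ to $C_\sigma$ are continuous.*

*Proof.* Let $m\in D$ and let $y\ne m^+$ be an end. We claim that $(m^+,a^+,y)$ is positive whenever $a$ is sufficiently close to $m$ on its right.

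If $y$ is not in the right direction at $m$, this is (R) at $m$. Otherwise $y$ is an end of a leaf $b$ to the right of $m$. Since $m$ belongs to no cataclysm, the zigzag from $m$ to $b$ starts with a nondegenerate interval. All $a$ sufficiently close to $m$ on its right therefore separate $m$ from $b$, and the claim is (R) at $a$.

The same argument applies on the other side of $m^+$, and on both sides of $m^-$ with left and right exchanged. Thus any interval between two distinct ends of leaves in $D$ contains an end of a leaf from a fixed countable dense subset of $D$. The order is dense and separable, so its completion is a circle. The four claims also give continuity. ∎

The action of $G$ extends to $C_\sigma$. It is faithful, since $D$ contains leaves with trivial stabilizer. If $a<b<c$ in $D\cap\lambda$, then $(a^+,b^+,c^+)$ is positive by (R) at $b$. Lemma 2 gives monotone maps satisfying (U1), (U2) and
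$$\pi_\lambda(m^+)=m\qquad(m\in D\cap\lambda).$$
Approaching $m$ from both sides and using Lemma 6 shows that $I(m)=\{m^+\}$ for $m\in D$.

**Proposition 7.** *$C_\sigma$ is a minimal universal circle.*

*Proof.* We first prove (U3). Let $\alpha,\beta$ be incomparable, so that they are disjoint open intervals of $S$. No stable cataclysm meets both, since both intervals would then contain its trunk.

Suppose that $b,b'\in D\cap\beta$ and $\pi_\alpha(b^+)\ne\pi_\alpha(b'^+)$. Choose $a,a'\in D\cap\alpha$ separating these two images in $\partial\alpha$. The triples $(a^+,b^+,a'^+)$ and $(a^+,b'^+,a'^+)$ then have opposite orientations.

Let $v$ be the centre of the first triple. It meets $\alpha$, because $a^+$ and $a'^+$ lie in different directions at $v$. Hence it is disjoint from $\beta$, and $b^+,b'^+$ lie in the same direction at $v$. By (R), the two triples have the same orientation, a contradiction.

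Thus $\pi_\alpha$ is constant on $\{b^+:b\in D\cap\beta\}$. By Lemma 2, it is constant on the core of $\pi_\beta$.

For minimality, each $m^+$ with $m\in D$ lies in a core, so it suffices to show that these points are dense. By Lemma 6, we need only consider an open arc containing some $m^-$ with $m\in D$. Such an arc contains the positive arc from $b^-$ to $a^-$, for some $a<m<b$ in $D$ along an unstable leaf.

Take a cataclysm with trunk on the left. Label two of its leaves $n,n'$ so that (trunk, branch of $n$, branch of $n'$) is positive for $\sigma$. By (F1), we may translate it so that $n\in(a,b)$. Choose $e\in D$ in the branch of $n'$. By (R), the triple $(a^-,b^-,e^+)$ is positive. So $e^+$ lies in the given arc. ∎

## 5. Proof of Theorem B

**The circles $C_\sigma$ are pairwise non-isomorphic.** An isomorphism $C_\sigma\to C_\tau$ preserves orientation. It sends $m^+$ to $m^+$ for $m\in D$, since $I(m)=\{m^+\}$. Every direction at a cataclysm contains a leaf of $D$. Rule (R) therefore gives $\sigma=\tau$.

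**Their conjugacies.** Exchanging $m^+$ and $m^-$ reverses the cyclic order of the directions at the leaf $m$. By (R), making this exchange for every $m$ defines an orientation-reversing conjugacy $C_\sigma\to C_{-\sigma}$. By Theorem A, every minimal universal circle conjugate to $C_\sigma$ is isomorphic to $C_\sigma$ or $C_{-\sigma}$.

**The circles $\partial\mathcal O^\pm$.** These are minimal universal circles, and their maps send respectively the positive and the negative endpoint of a stable leaf $m\in\lambda$ to $m\in\partial\lambda$ [BT, Theorem 1 and Lemma 5.6].

For $\sigma_0$, rule (R) gives the usual cyclic order of ends of leaves in the plane. Sending each end to its ideal point is thus monotone and equivariant. The image is dense by Lemma 4, so this map extends to a monotone map $C_{\sigma_0}\to\partial\mathcal O$. Its core is nonempty, closed and invariant, so it is a homeomorphism by Lemma 4. Uniqueness in Lemma 2 gives $C_{\pm\sigma_0}\cong\partial\mathcal O^\pm$.

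**The circles $C^\ell$ and $C^r$.** We use two results of Buckminster and Taylor. First, these are non-isomorphic minimal universal circles [BT, Theorem 1]. Second, there is an element contracting at a point of $\mathcal O$ that has exactly two fixed points on $C^\ell$ [BT, Proposition 8.6]. The same holds for $C^r$, by exchanging left and right.

By Proposition 5, every conjugacy from $C^\ell$ or $C^r$ to a minimal universal circle is an isomorphism. In particular, $C^\ell$ and $C^r$ are not conjugate. Neither is conjugate to a $C_\sigma$, since it would then be isomorphic to both $C_\sigma$ and $C_{-\sigma}$. ∎

## 6. Circles that come from no flow

For $m\in D$, write $[m]=\{m^-,m^+\}$ for its chord in $C_\sigma$. We show that, for half of the orderings, no invariant lamination crosses these chords.

**Lemma 8.** *Let $Q$ be a compact interval in an unstable leaf $\lambda$, and let $U\subset S$ be nonempty and open. Then $gQ\subset U$ for some $g\in G$.*

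*Proof.* Choose a periodic point $(m,\mu)$ with $m\in U$, and a contracting element $g_0$ at it. By compactness, every unstable leaf near $\lambda$ contains $Q$. So (F1) gives $h\in G$ with $hQ\subset\mu$. Then $g_0^nhQ\subset U$ for large $n$. ∎

**Lemma 9.** *There are unstable leaves $\lambda,\nu$ whose intersection in $S$ is a nonempty interval, relatively compact in both $\lambda$ and $\nu$.*

*Proof.* Fix a stable leaf $s$, and let $J\subset L$ be the interval of leaves crossing $s$. Let $V\subset J$ be a nonempty open interval, and choose a side of $s$. We claim that some stable leaf on that side crosses all leaves in a nonempty open subinterval of $V$, and no leaf of $J$ above $V$.

Take $\mu\neq\mu'$ in a cataclysm of $L$ with trunk below. They are disjoint intervals of $S$, and any $a\in\mu$ and $a'\in\mu'$ cross a common leaf of the trunk. By connectedness, the left–right order of $a,a'$ is independent of their choice. Label the two leaves so that $\mu'$ is on the chosen side of $\mu$, and translate them so that $\mu\in V$. Any $a'\in\mu'$ crosses all leaves slightly below $\mu$. It misses $\mu$, and hence all leaves of $J$ above $\mu$. This proves the claim.

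Apply the claim twice, once on each side. We obtain $\lambda\in V$ crossed on both sides of $s$ by stable leaves that miss all leaves of $J$ above $V$.

Take $V$ bounded in $J$, and let $V'\subset J$ be an open interval above it. Using cataclysms with trunk above, we likewise obtain $\nu\in V'$ crossed on both sides of $s$ by stable leaves that miss all leaves of $J$ below $V'$.

The set $\lambda\cap\nu$ contains $s$. It is an interval, since a leaf separating two of its points belongs to both $\lambda$ and $\nu$. The four stable leaves just found bound it in $\lambda$ and in $\nu$. ∎

**Proposition 10.** *For at least half of the orderings $\sigma$, the following holds. If a chord $\ell$ of $C_\sigma$ links $[e]$ for some $e\in D$, then two $G$-translates of $\ell$ link each other.*

*Proof.* Take $\lambda,\nu$ from Lemma 9. Write their intersection as $(n,m)$ in $\lambda$ and as $(n',m')$ in $\nu$. Since the intersection is open, $n\neq n'$ and $m\neq m'$. Thus $n,n'$ lie in a cataclysm $K$ with trunk on the right, and $m,m'$ lie in a cataclysm $K'$ with trunk on the left. In particular, $K$ and $K'$ are in different $G$-orbits.

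Choose leaves of $D$ satisfying
$$a<n<m<b\ \text{ in }\lambda,\qquad a'<n'<m'<b'\ \text{ in }\nu.$$
Let $A,A'$ be the open arcs cut off by $[a],[a']$ that contain the ends to the left of $a,a'$ respectively. Let $B,B'$ be the open arcs cut off by $[b],[b']$ that contain the ends to the right of $b,b'$. These four arcs are pairwise disjoint.

The tree joining the four leaves is H-shaped, with $a,a'$ attached at $K$ and $b,b'$ attached at $K'$. So in the cyclic order of the four arcs, $A,A'$ are adjacent and $B,B'$ are adjacent.

Reversing $\sigma$ on the orbit of $K$ alone is an involution on the set of orderings. It interchanges the positions of $A$ and $A'$, and keeps those of $B$ and $B'$. Hence for exactly half of the orderings, $A\cup B$ separates $A'$ from $B'$. Fix such an ordering.

Suppose that $\ell$ links $[e]$. By Lemma 6, $e$ has an open neighbourhood $U$ such that $\ell$ links $[u]$ for every $u\in U\cap D$. Apply Lemma 8 to the interval from $a$ to $b$ in $\lambda$. We find a translate of $\ell$ linking both $[a]$ and $[b]$. It has one endpoint in $A$ and the other in $B$. Similarly, some translate has one endpoint in $A'$ and the other in $B'$. These two translates link. ∎

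For these orderings, no leaf of any invariant lamination links any $[e]$ with $e\in D$. This applies in particular to Calegari's laminations $\Lambda^\pm$ from [C].

**Proof of Theorem C.** Take $\sigma$ as in Proposition 10. A dynamic blowup does not change the boundary action, so it suffices to consider a pseudo-Anosov flow $\psi$.

Its orbit space $P$ compactifies equivariantly to a closed disc. Every ray of a leaf converges to a point of $\partial P$, and crossing nonsingular leaves have linked endpoint pairs [F12].

Suppose that $\partial P$ is conjugate to $C_\sigma$, and identify the two circles. The nonsingular stable leaves of $\psi$ give an invariant family of pairwise unlinked chords. So do its nonsingular unstable leaves. Fix $e\in D$. By Proposition 10, no chord of either family links $[e]$.

Choose a nonsingular leaf. Its endpoints both lie in one of the closed arcs bounded by $[e]$; call that arc $H$. Any nonsingular leaf crossing it has an endpoint in the interior of $H$. As that leaf does not link $[e]$, it too has both endpoints in $H$.

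Any two nonsingular leaves are joined by a finite chain of successively crossing nonsingular leaves, because the complement of the singular points in $P$ is connected and covered by product charts. Hence the endpoints of all nonsingular leaves lie in $H$. They form a nonempty invariant set that is not dense. This contradicts Lemma 4. ∎

**Proof of Corollary D.** By geometrization, $M$ is hyperbolic. By Agol [A], it has a finite cover $M_1$ with first Betti number at least two. Put $G_1=\pi_1(M_1)$.

The stabilizer in $G_1$ of a stable cataclysm $K$ fixes each leaf of $K$, so it is cyclic. Choose an epimorphism $\chi:G_1\to\mathbb Z$ that kills it. Let $M_d$ be the cover corresponding to $\chi^{-1}(d\mathbb Z)$.

The orbit $G_1K$ splits into $d$ orbits under $\pi_1(M_d)$. There is at least one further orbit, with trunk on the other side. So $N\ge2^{d+1}$ for the lifted flow. Theorem B gives at least $2^d+2$ conjugacy classes. By Theorem C, at least $N/4\geq2^{d-1}$ of them come from no pseudo-Anosov flow. ∎

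## 7. The ℝ-covered case

Suppose that $\varphi$ is ℝ-covered. Since $M$ is atoroidal, the flow is skew [Ba, F94]. Thus we may identify $S$ with $\mathbb R$ so that the unstable leaves are the intervals $(y,y+1)$ and $G$ commutes with $x\mapsto x+1$. An element contracting at $(x,(y,y+1))$ has attracting fixed points $x+\mathbb Z$ in $S$, repelling fixed points $y+\mathbb Z$, and no others.

Apply Lemma 2 to the natural maps
$$S\to C_k=\mathbb R/k\mathbb Z,\qquad S\to C_\infty=\mathbb R\cup\{\infty\}.$$
Condition (U3) is vacuous, and the cores cover the image of $S$. So these are minimal universal circles. A contracting element has exactly $2k$ fixed points on $C_k$ and infinitely many on $C_\infty$. Hence they are pairwise non-conjugate.

**Proof of Theorem E.** It remains to show that any minimal universal circle $C$ is on this list. Let $p:\widetilde C\to C$ be its universal cover, with positive deck generator $T$.

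For each unstable leaf $\lambda$, the set $\bigcup_{x\in\lambda}I(x)$ is an open arc. A lift of this arc selects a lift of each $I(x)$, $x\in\lambda$. For overlapping leaves, two such selections that agree at one point agree on the whole overlap. Continuing along $S=\mathbb R$, we obtain lifts $\widetilde I(x)$ for all $x$, unique up to a common power of $T$.

Their union is an open interval $J\subset\widetilde C$. Collapsing $\widetilde I(x)$ to $x$ defines a continuous nondecreasing surjection $q:J\to S$. Each $g\in G$ has a unique lift sending $\widetilde I(x)$ to $\widetilde I(gx)$ for all $x$. These lifts form an action that commutes with $T$ and makes $q$ equivariant.

Let $Y$ be the closure in $J$ of the points $\widetilde I(x)$ with $x$ thin. By (F1) and monotonicity of $q$, every $G$-orbit in $J$ accumulates on each of these points. Thus $Y$ is the unique minimal set in $J$. By (T3), $p(Y)$ is dense in $C$. Note also that $q$ is a homeomorphism if $Y=J$, since the interior of a fibre of $q$ misses $Y$.

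*Case 1: $J\cap TJ=\varnothing$.* Then $p$ embeds $J$ in $C$. Density of $p(Y)$ implies that $Y=J$ and that $C\setminus p(J)$ is a single point. Hence $q$ identifies $C$ equivariantly with $C_\infty$.

*Case 2: $J\cap TJ\ne\varnothing$.* Any finite endpoint of $T^{\pm1}J$ is fixed by $G$, and $G$ has no fixed point in $J$. Therefore $J\subset TJ\cap T^{-1}J$, which forces $J=\widetilde C$. Uniqueness of the minimal set gives $TY=Y$. So $p(Y)$ is closed as well as dense, and $Y=J$.

Now $t=qTq^{-1}$ is a homeomorphism of $S$ that commutes with $G$ and satisfies $t(x)>x$. It permutes the attracting fixed points $x_0+\mathbb Z$ of a contracting element. Hence $t(x_0)=x_0+k$ for some integer $k\ge1$. It follows that $t(x)=x+k$ on the dense orbit $Gx_0$, and so everywhere. Thus $q$ identifies $C$ equivariantly with $C_k$.

In both cases the identification intertwines the monotone maps, by uniqueness in Lemma 2. ∎
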